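\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cl}[2][X]{\mathrm{cl}_{#1}(#2)}
\newcommand{\pair}[1]{{\langle #1 \rangle}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\PFA}{\mathbf{PFA}}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}

\newtheorem{ques}{Question}[section]
\newtheorem{lemma}[ques]{Lemma}
\newtheorem{propo}[ques]{Proposition}
\newtheorem{thm}[ques]{Theorem}
\newtheorem{coro}[ques]{Corollary}

\title{Discrete sets with large closure in countably tight compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the cardinality of a compact space of countable tightness is the supremum of the cardinalities of the closures of its discrete subsets. This settles a conjecture of Dow that Juh\'asz and Szentmikl\'ossy had confirmed under a weak form of GCH. We then show that the supremum is attained unless it is a singular cardinal of uncountable cofinality. Finally, we give a consistent example of cardinality $\aleph_{\omega_1}$ in which it is not attained.
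\end{abstract}

\maketitle

\section*{}

Throughout, ``space'' means Tychonoff space.\vskip6pt

For a space $X$, let
$$
g(X)=\sup\{|\cl{D}|:D\subset X\textrm{ is discrete}\}.
$$
Many properties of a compact space can be read from the closures of its discrete subsets, see \cite{atw}. Whether cardinality is one of them, that is, whether $g(X)=|X|$ for compact $X$, is a question that goes back to Arhangel'ski\u{\i}. Dow \cite{dow} gave a consistent counterexample whose tightness and density are $\omega_1$. He also obtained positive results for compact spaces of countable tightness, among them the inequality $|X|\leq g(X)^\omega$, and conjectured that the following question has an affirmative answer.

\begin{ques}\cite[Conjecture 2]{dow}\label{theques}
Let $X$ be a compact space of countable tightness. Is the cardinality of $X$ determined by the closures of its discrete subsets?
\end{ques}

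There are two ways to make this precise. One may ask whether $g(X)=|X|$, or whether there is a single discrete set $D$ with $|\cl{D}|=|X|$. Juh\'asz and Szentmikl\'ossy \cite{js} proved that both answers are affirmative if, for every infinite $\kappa$, the cardinal $2^\kappa$ is a finite successor of $\kappa$. As far as we know, this is the best previous result. We will settle both versions. The first one is a theorem of ZFC.

\begin{thm}\label{main}
Let $X$ be a compact space of countable tightness and let $\lambda\leq|X|$ be a regular cardinal. Then there is a discrete set $D\subset X$ with $|\cl{D}|\geq\lambda$. In particular, $g(X)=|X|$.
\end{thm}

By Dow's example, countable tightness cannot be weakened to tightness $\omega_1$. The second version also holds in ZFC when $|X|$ is regular or has countable cofinality (Theorem \ref{attained}), so it holds whenever $|X|<\aleph_{\omega_1}$. It can fail at the first cardinal that is left.

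\begin{thm}\label{example}
It is consistent that there is a compact space $X$ of countable tightness such that $|X|=\aleph_{\omega_1}$ and $|\cl{D}|<\aleph_{\omega_1}$ for every discrete $D\subset X$.
\end{thm}

Together with \cite{js}, this shows that the second version is independent of ZFC.

The idea for Theorem \ref{main} comes from a paper of Dow and Hern\'andez-Guti\'errez on discretely generated spaces. In \cite[Theorem 2.5]{dh} they start with the point-countable $\pi$-base that \v Sapirovski\u{\i}'s theorem provides. Using $\PFA$, they select pairs $\pair{a,B}$, where $B$ is in the $\pi$-base and $a\in B$, so that no selected point lies in the open set of another pair. We make the same kind of selection with each point replaced by a \emph{large closed set}, and with Hajnal's free set theorem in place of forcing. Since the selected sets are large, the selection can be repeated inside each of them. The outcome is a tree of closed sets with many branches, and one discrete set accumulates to all of these branches.

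The proof of Theorem \ref{main} is in section \ref{sectionmain}, and section \ref{sectionattained} deals with singular cardinals. The example is built in section \ref{sectionexample}, by running Fedorchuk's construction \cite{fedorchuk} along Kurepa trees that are attached to the points of a Luzin set.

\section{Preliminaries}

The closure of $A$ in $X$ is written $\cl{A}$. For cardinal functions we follow \cite{juhasz}, and for set theory \cite{jech} and \cite{kunen}. Regular cardinals are assumed to be infinite.

A space is \emph{scattered} if each of its non-empty subsets has a relatively isolated point, and \emph{crowded} if it has no isolated points. The isolated points of a scattered space form a dense discrete set. Thus, every scattered subspace of $X$ is contained in the closure of a discrete subset of $X$. We will recognize scattered sets as follows. If each $x_\alpha$, $\alpha<\lambda$, has a neighborhood that contains no $x_\beta$ with $\beta>\alpha$, then $\{x_\alpha:\alpha<\lambda\}$ is scattered and has cardinality $\lambda$.

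A family $\{F_i:i\in I\}$ of subsets of $X$ will be called \emph{separated} if
$$
F_i\cap\cl{\textstyle\bigcup\{F_j:j\neq i\}}=\emptyset
$$
for each $i\in I$. In that case, if $D_i\subset F_i$ is discrete for each $i$, then $\bigcup\{D_i:i\in I\}$ is discrete.

We will use three published results.

\begin{thm}\label{known}
\begin{itemize}
\item[(a)] Every compact space of countable tightness has a $\pi$-base such that each point belongs to only countably many of its members. (\cite{shapirovskii}, see also \cite[Theorem 3.1]{todorcevic})
\item[(b)] If $X$ is a compact space of countable tightness, $A\subset X$ and $x\in\cl{A}$, then $x\in\cl{D}$ for some discrete $D\subset A$. (\cite{dttw})
\item[(c)] If $\kappa\geq\omega_2$ is a cardinal and $I_\alpha\subset\kappa$ is countable for each $\alpha<\kappa$, then there is $S\subset\kappa$ with $|S|=\kappa$ such that $\beta\notin I_\alpha$ whenever $\alpha,\beta\in S$ are distinct. (\cite{hajnal})
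\end{itemize}
\end{thm}

Forcing appears only in Lemma \ref{model}.

\section{Discrete sets with large closure}\label{sectionmain}

This section contains the proof of Theorem \ref{main}. We begin with three lemmas. The first is a variant of the familiar \v Cech-Posp\'\i\v sil tree, in which one extra successor of each node is set aside to supply a point.

\begin{lemma}\label{tree}
Let $X$ be compact, let $\F$ be a non-empty family of non-empty closed subsets of $X$ and let $\kappa_n$, $n<\omega$, be non-zero cardinals. Assume that for each $n<\omega$, every member of $\F$ contains a separated family of $\kappa_n+1$ members of $\F$. Then there is a discrete $D\subset X$ with $|\cl{D}|\geq\prod_{n<\omega}\kappa_n$.
\end{lemma}
\begin{proof}
Let $T$ be the set of finite sequences $s$ with $s(m)<\kappa_m$ for all $m<|s|$. Start with any $F_\emptyset\in\F$. Given $F_s$, choose a separated family
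$$
\F_s=\{F_{s^\frown i}:i<\kappa_{|s|}\}\cup\{E_s\}\subset\F
$$
of distinct subsets of $F_s$, and pick $d_s\in E_s$. Let $D=\{d_s:s\in T\}$.

To see that $D$ is discrete, fix $s\in T$. For each $m\leq|s|$, exactly one member of $\F_{s\restriction m}$ contains $d_s$. Let $V_m$ be a neighborhood of $d_s$ that misses all the other members. Take $t\in T\setminus\{s\}$ and let $m$ be the length of the longest common initial segment of $s$ and $t$. Then $d_s$ and $d_t$ lie in different members of $\F_{s\restriction m}$, so $d_t\notin V_m$. Hence $\bigcap\{V_m:m\leq|s|\}$ meets $D$ only in $d_s$.

If $b\in\prod_{n<\omega}\kappa_n$, the sets $F_{b\restriction n}\cap\cl{D}$ are compact, non-empty and decreasing, so they have a common point. Different branches give different points, because the members of each $\F_s$ are pairwise disjoint.
\end{proof}

\begin{lemma}\label{kernel}
Let $\lambda$ be regular and assume that $X$ has no scattered subspace of cardinality $\lambda$. Given $P\subset X$ with $|P|\geq\lambda$, let $P^\circ$ be the set of those $x\in P$ all of whose neighborhoods meet $P$ in at least $\lambda$ points. Then $P^\circ$ is non-empty and closed in $P$, and each non-empty relatively open subset of $P^\circ$ has cardinality at least $\lambda$.
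\end{lemma}
\begin{proof}
Each $x\in P\setminus P^\circ$ has an open neighborhood $U_x$ with $|U_x\cap P|<\lambda$, so $P^\circ$ is closed in $P$. Suppose that $|P\setminus P^\circ|\geq\lambda$. By the regularity of $\lambda$, we could choose $x_\alpha\in P\setminus P^\circ$ outside $\bigcup\{U_{x_\beta}:\beta<\alpha\}$ for every $\alpha<\lambda$. These points would form a scattered set of cardinality $\lambda$. Therefore $|P\setminus P^\circ|<\lambda$, and the remaining assertions follow.
\end{proof}

The next lemma is well known. We include it because its proof is the model for the proposition that follows.

\begin{lemma}\label{points}
Let $X$ be a compact space of countable tightness and assume that $d(X)\geq\kappa\geq\omega_2$. Then $X$ has a discrete subset of cardinality $\kappa$.
\end{lemma}
\begin{proof}
Every $\pi$-base of $X$ has at least $\kappa$ members. By Theorem \ref{known}(a), there is a point-countable family $\{B_\alpha:\alpha<\kappa\}$ of non-empty open sets. Pick $x_\alpha\in B_\alpha$ and let $I_\alpha=\{\beta<\kappa:x_\alpha\in B_\beta\}$. If $S$ is given by Theorem \ref{known}(c), then $x_\alpha\notin B_\beta$ for distinct $\alpha,\beta\in S$. So $\{x_\alpha:\alpha\in S\}$ is as required.
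\end{proof}

Now we replace the points $x_\alpha$ by large closed sets. This is the main step of the proof.

\begin{propo}\label{split}
Let $X$ be a compact space of countable tightness. Let $\kappa\geq\omega_2$ and let $\lambda$ be a regular cardinal with $\kappa^\omega<\lambda$. Assume that $X$ has no scattered subspace of cardinality $\lambda$, and that every closed subset of $X$ with at least $\lambda$ points has density at least $\kappa$. Then every closed $F\subset X$ with $|F|\geq\lambda$ contains a separated family of $\kappa$ closed sets, each of cardinality at least $\lambda$.
\end{propo}
\begin{proof}
Call a set \emph{large} if it has at least $\lambda$ points. Let $K=F^\circ$ be as in Lemma \ref{kernel}. Then $K$ is a large closed subset of $X$, so $d(K)\geq\kappa$. By Theorem \ref{known}(a) applied to $K$, there is a point-countable family $\{B_\alpha:\alpha<\kappa\}$ of non-empty relatively open subsets of $K$. Each $B_\alpha$ is large, by the choice of $K$.

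For $x\in K$, consider the countable set
$$
I(x)=\{\beta<\kappa:x\in B_\beta\}.
$$
The function $I$ takes at most $\kappa^\omega<\lambda$ values. Since $\lambda$ is regular, for each $\alpha<\kappa$ there is a large set $P_\alpha\subset B_\alpha$ on which $I$ is constant, say with value $I_\alpha$. Apply Theorem \ref{known}(c) to the sets $I_\alpha$ to obtain $S\subset\kappa$ of cardinality $\kappa$. If $\alpha,\beta\in S$ are distinct, then $P_\alpha\cap B_\beta=\emptyset$. As $B_\beta$ is open in $K$, we also have
$$
(\ast)\qquad\cl[K]{P_\alpha}\cap B_\beta=\emptyset.
$$

For each $\alpha\in S$, use Lemma \ref{kernel} to pick $y_\alpha\in P_\alpha^\circ$. Let $V_\alpha$ be a neighborhood of $y_\alpha$ in $K$ whose closure is contained in $B_\alpha$, and let $H_\alpha=\cl[K]{P_\alpha\cap V_\alpha}$. Then $H_\alpha$ is a large closed subset of $B_\alpha$. By $(\ast)$, all the other sets $H_\beta$ lie in the closed set $K\setminus B_\alpha$. So $\{H_\alpha:\alpha\in S\}$ is separated.
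\end{proof}

\begin{thm}\label{perfect}
Let $X$ be a compact space of countable tightness and let $\lambda$ be regular with $\cont<\lambda\leq|X|$. Assume that all scattered subspaces and all separable subspaces of $X$ have cardinality less than $\lambda$. Then there is a discrete $D\subset X$ with $|\cl{D}|\geq\lambda^\omega$.
\end{thm}
\begin{proof}
Let $\nu\leq\lambda$ be the least cardinal with $\nu^\omega\geq\lambda$. Then $\nu^\omega=\lambda^\omega$, and $\nu>\cont$ because $\cont^\omega<\lambda$. Moreover, $\sigma^\omega<\nu$ for every $\sigma<\nu$, since otherwise $\sigma^\omega=(\sigma^\omega)^\omega\geq\nu^\omega\geq\lambda$.

Let $\F$ be the family of closed subsets of $X$ with at least $\lambda$ points.

\vskip6pt
\noindent{\it Claim:} Every member of $\F$ has density at least $\nu$.
\vskip6pt

Indeed, let $A\subset X$ with $|A|<\nu$. By countable tightness, $\cl{A}$ is the union of the closures of the countable subsets of $A$. There are fewer than $\lambda$ of these closures and each has fewer than $\lambda$ points. So $|\cl{A}|<\lambda$, which proves the Claim.

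Since $X\in\F$ and $\nu>\cont$, the Claim and Lemma \ref{points} give a discrete subset of $X$ of cardinality $\nu$. Discrete sets are scattered, so $\nu<\lambda$. It follows that $\cf(\nu)=\omega$. For otherwise every countable subset of $\nu$ would be bounded, and we would have $\nu^\omega\leq\nu\cdot\sup\{\sigma^\omega:\sigma<\nu\}=\nu<\lambda$.

Choose an increasing sequence of cardinals $\kappa_n$ with $\omega_2\leq\kappa_n<\nu$ and supremum $\nu$. For each $n<\omega$ we have $\kappa_n^\omega<\lambda$. By the Claim and Proposition \ref{split}, every member of $\F$ contains a separated family of $\kappa_n$ members of $\F$. Lemma \ref{tree} now gives a discrete set whose closure has cardinality at least
$$
\prod_{n<\omega}\kappa_n=\nu^\omega=\lambda^\omega,
$$
where the first equality is \cite[Lemma 5.9]{jech}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ has a scattered subspace of cardinality at least $\lambda$, let $D$ be the set of isolated points of that subspace. So assume that there is no such subspace. In particular, $X$ is not scattered.

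First suppose that $\lambda\leq\cont$. The family $\F$ of non-empty closed crowded subsets of $X$ is non-empty. Each of its members contains three pairwise disjoint members, namely the closures of suitable relatively open sets. By Lemma \ref{tree} with $\kappa_n=2$, some discrete set has a closure of cardinality at least $\cont$.

Now suppose that $\lambda>\cont$. Assume that $|\cl{A}|\geq\lambda$ for some countable $A\subset X$. By Theorem \ref{known}(b), $\cl{A}$ is the union of the closures of the discrete subsets of $A$. There are at most $\cont$ such subsets and $\lambda$ is regular, so one of these closures has at least $\lambda$ points. If there is no such $A$, then Theorem \ref{perfect} applies.

Finally, $g(X)=|X|$ is trivial for finite $X$, and an infinite cardinal is the supremum of the regular cardinals that do not exceed it.
\end{proof}

We record two consequences. The one-point compactification of a countably tight space need not be countably tight, but the result still extends to locally compact spaces.

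\begin{coro}
If $X$ is locally compact and has countable tightness, then $g(X)=|X|$.
\end{coro}
\begin{proof}
Let $\lambda\leq|X|$ be regular. If some compact subset of $X$ has at least $\lambda$ points, apply Theorem \ref{main} to it. Otherwise every point has a neighborhood of cardinality less than $\lambda$. Then Lemma \ref{kernel}, with $P=X$, shows that $X$ has a scattered subspace of cardinality $\lambda$. In both cases $g(X)\geq\lambda$.
\end{proof}

The second consequence is analogous to Stone's theorem on the cardinalities of complete metric spaces \cite{stone}. Recall that the hereditary Lindel\"of number $h(X)$ of an infinite space is the supremum of the cardinalities of its scattered subspaces. Recall also that a sequential space is countably tight, and that its separable subspaces have cardinality at most $\cont$.

\begin{coro}
If $X$ is an infinite compact sequential space, then $|X|=h(X)$ or $|X|=h(X)^\omega$.
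\end{coro}
\begin{proof}
Let $\mu=h(X)$ and assume that $|X|>\mu$. By Lemma \ref{points}, $d(X)\leq\mu+\omega_1$, so $|X|\leq\mu^\omega$. Since $X$ is not scattered, $|X|\geq\cont$, and we are done if $\mu\leq\cont$. If $\mu>\cont$, then Theorem \ref{perfect} with $\lambda=\mu^+$ gives $|X|\geq\mu^\omega$.
\end{proof}

\section{Singular cardinals}\label{sectionattained}

We turn to the second version of Question \ref{theques}, which asks for one discrete set whose closure is as large as the space.

\begin{thm}\label{attained}
Let $X$ be an infinite compact space of countable tightness and let $\lambda=|X|$. There is a discrete $D\subset X$ with $|\cl{D}|=\lambda$ in each of the following cases.
\begin{itemize}
\item[(a)] $\lambda$ is regular or $\lambda\leq\cont$.
\item[(b)] $\cf(\lambda)=\omega$.
\item[(c)] $\sigma^\omega<\lambda$ for all $\sigma<\lambda$, and there is $\mu<\lambda$ such that every separable subspace of $X$ has cardinality at most $\mu$.
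\end{itemize}
\end{thm}
\begin{proof}
For (a), the regular case is Theorem \ref{main}. The case $\lambda\leq\cont$ follows from the first two paragraphs of its proof, which do not use regularity.

For (b), we may assume that $\lambda>\omega$. Let $\lambda_n$, $n<\omega$, be regular cardinals below $\lambda$ with supremum $\lambda$. By compactness, there is $x\in X$ all of whose neighborhoods have cardinality $\lambda$.

Suppose first that there are a closed neighborhood $W$ of $x$ and $n<\omega$ such that every closed subset of $W\setminus\{x\}$ has fewer than $\lambda_n$ points. (Here ``closed'' means closed in $X$.) Then each $y\in W\setminus\{x\}$ has a neighborhood $U_y$ with $|U_y\cap W|<\lambda_n$. For each $\alpha<\lambda$, choose $y_\alpha\in W\setminus\{x\}$ outside $\bigcup\{U_{y_\beta}:\beta<\alpha\}$. This is possible because $|\alpha|\cdot\lambda_n<\lambda$. We obtain a scattered subspace of cardinality $\lambda$, and its set of isolated points is as required.

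Otherwise, we can recursively choose closed neighborhoods $W_n$ of $x$ and closed sets $F_n\subset W_n\setminus\{x\}$ such that $|F_n|\geq\lambda_n$ and $W_{n+1}\subset W_n\setminus F_n$. The family $\{F_n:n<\omega\}$ is separated. By Theorem \ref{main}, each $F_n$ contains a discrete set $D_n$ with $|\cl{D_n}|\geq\lambda_n$. Let $D=\bigcup\{D_n:n<\omega\}$.

For (c), we may assume by (a) that $\lambda>\cont$. Countable tightness gives $|X|\leq d(X)^\omega\cdot\mu$, so $d(X)=\lambda$. By Lemma \ref{points}, $X$ has a discrete subset of cardinality $\lambda$.
\end{proof}

A separable space has at most $2^\cont$ points, so (c) applies to every uncountable strong limit cardinal. Under the hypothesis of Juh\'asz and Szentmikl\'ossy all singular cardinals are strong limits. Thus, their theorem is a special case of Theorem \ref{attained}. Here is another one.

\begin{coro}
Assume $\PFA$. Then every compact space $X$ of countable tightness has a discrete subset $D$ with $|\cl{D}|=|X|$.
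\end{coro}
\begin{proof}
By Theorem \ref{attained}(a), we may assume that $|X|$ is singular and greater than $\cont$. Under $\PFA$, the space $X$ is sequential \cite{balogh}, so its separable subspaces have at most $\cont$ points. Also, the singular cardinal hypothesis holds \cite{viale}, so $\sigma^\omega\leq\cont\cdot\sigma^+<|X|$ for all $\sigma<|X|$. Now use Theorem \ref{attained}(c).
\end{proof}

\section{A space in which the supremum is not attained}\label{sectionexample}

In this section we prove Theorem \ref{example}. By a \emph{tree} we mean a subset $T\subset{}^{<\omega_1}2$ that is closed under initial segments. A \emph{branch} of $T$ is a function $b:\omega_1\to2$ all of whose proper initial segments are in $T$. The model that we need is obtained with the standard forcing for adding Kurepa trees.

\begin{lemma}\label{model}
It is consistent that $\diamondsuit$ holds and that for each $i<\omega_1$ there is a tree with exactly $\aleph_{i+2}$ branches.
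\end{lemma}
\begin{proof}
Assume GCH in the ground model $V$. For $i<\omega_1$, let $\mathbb{K}_i$ consist of all triples $p=\pair{\alpha_p,\tau_p,b_p}$ such that
\begin{itemize}
\item[(i)] $\alpha_p<\omega_1$ and $\tau_p\subset{}^{\leq\alpha_p}2$ is a countable tree, and
\item[(ii)] $b_p$ is a function from a non-empty countable subset of $\omega_{i+2}$ into $\tau_p\cap{}^{\alpha_p}2$.
\end{itemize}
Let $q\leq p$ if $\alpha_p\leq\alpha_q$, $\tau_q\cap{}^{\leq\alpha_p}2=\tau_p$, and $b_q(\xi)$ is defined and extends $b_p(\xi)$ for every $\xi$ in the domain of $b_p$. Force with the countable support product of the posets $\mathbb{K}_i$ and the poset that adds one subset of $\omega_1$ with countable conditions.

The product is $\sigma$-closed. By CH and the $\Delta$-system lemma it is $\omega_2$-cc, so cardinals are preserved. The last factor forces $\diamondsuit$, see \cite[Chapter VII]{kunen}.

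Let $G_i$ be the generic filter on $\mathbb{K}_i$ and let $T_i=\bigcup\{\tau_p:p\in G_i\}$. The levels of $T_i$ are countable. By density, the unions of the values $b_p(\xi)$, for $p\in G_i$, give distinct branches for distinct $\xi<\omega_{i+2}$. On the other hand, counting nice names shows that $2^{\omega_1}\leq\aleph_{i+2}$ in $V[G_i]$. The product of the remaining factors is still $\sigma$-closed in $V[G_i]$. By Silver's lemma, a $\sigma$-closed forcing adds no branches to a tree with countable levels, see \cite[Chapter VIII]{kunen}. So $T_i$ has exactly $\aleph_{i+2}$ branches in the final model.
\end{proof}

From now on we work in this model and fix the trees $T_i$. Since CH holds, there is a Luzin set. That is, there are distinct points $r_i\in\cantor$, $i<\omega_1$, such that each nowhere dense subset of $\cantor$ contains only countably many of them.

We first describe the underlying sets of an inverse system. Order $\cantor\times{}^{\leq\omega_1}2$ by letting $\pair{z,s}\sqsubseteq\pair{z',s'}$ if $z=z'$ and $s\subset s'$. The set
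$$
N=\{\pair{r_i,t}:i<\omega_1,\ t\in T_i\}
$$
is closed downwards and has cardinality $\omega_1$, and each of its elements has countably many predecessors. So it has a one-to-one enumeration $\{x_\alpha:\alpha<\omega_1\}$ in which each element comes after all of its predecessors. For $\alpha\leq\omega_1$, let $N_\alpha=\{x_\beta:\beta<\alpha\}$ and let $X_\alpha$ be the set of $\sqsubseteq$-minimal elements of the complement of $N_\alpha$. For $\beta\leq\alpha$ and $y\in X_\alpha$, let $\pi^\alpha_\beta(y)$ be the least $x\sqsubseteq y$ that is not in $N_\beta$. The maps $\pi^\alpha_\beta:X_\alpha\to X_\beta$ are onto and commute. Moreover:
\begin{itemize}
\item[(a)] $X_0=\cantor\times\{\emptyset\}$, which we identify with $\cantor$;
\item[(b)] if $x_\alpha=\pair{z,t}$, then $x_\alpha\in X_\alpha$, and $X_{\alpha+1}$ is obtained from $X_\alpha$ by replacing $x_\alpha$ with the two points $x_\alpha^0=\pair{z,t^\frown0}$ and $x_\alpha^1=\pair{z,t^\frown1}$;
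\item[(c)] if $\alpha\leq\omega_1$ is a limit, then $X_\alpha$ is the inverse limit of the sets $X_\beta$, $\beta<\alpha$, where a thread $\pair{\pair{z,s_\beta}:\beta<\alpha}$ corresponds to $\pair{z,\bigcup_{\beta<\alpha}s_\beta}$.
\end{itemize}

Write $X=X_{\omega_1}$ and $\pi_\beta=\pi^{\omega_1}_\beta$. The fiber of $\pi_0$ over $r_i$ consists of the branches of $T_i$ and at most $\omega_1$ sequences of countable length, all paired with $r_i$. So it has cardinality $\aleph_{i+2}$. All other fibers of $\pi_0$ are singletons. In particular, $|X|=\aleph_{\omega_1}$.

For $\gamma<\omega_1$, the elements of $X_\gamma$ belong to the set $H(\omega_1)$ of hereditarily countable sets, which has cardinality $\omega_1$. By $\diamondsuit$, there are functions $f_\beta:\beta\times\beta\to H(\omega_1)$, $\beta<\omega_1$, such that every $f:\omega_1\times\omega_1\to H(\omega_1)$ extends $f_\beta$ for stationarily many $\beta$. For each limit $\beta$ with $0<\beta<\omega_1$, define the countable set
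$$
A_\beta=\{y\in X_\beta:\exists\,\xi<\beta\ \forall\,\gamma<\beta\ (\pi^\beta_\gamma(y)=f_\beta(\xi,\gamma))\}.
$$
Let $A_0$ be a countable dense subset of $\cantor$, and let $A_\beta=\emptyset$ for successor $\beta$.

\begin{lemma}\label{topology}
The sets $X_\alpha$, $\alpha\leq\omega_1$, carry compact zero-dimensional topologies, metrizable for $\alpha<\omega_1$, such that $X_0$ is the Cantor set, the maps $\pi^\alpha_\beta$ are continuous, limit stages have the inverse limit topology, and the following holds.
\begin{quote}
$(\star)_\alpha$ Let $\beta\leq\alpha$ be countable, let $y\in X_\alpha$ and assume that $\pi^\alpha_\beta(y)$ is an accumulation point of $A_\beta$. Then every neighborhood of $y$ contains the fiber $(\pi^\alpha_\beta)^{-1}(a)$ for some $a\in A_\beta\setminus\{\pi^\alpha_\beta(y)\}$.
\end{quote}
\end{lemma}
\begin{proof}
We proceed by recursion on $\alpha$. The case $\beta=\alpha$ of $(\star)_\alpha$ is trivial. If $\alpha$ is a limit and $\beta<\alpha$, then each neighborhood of $y$ contains the preimage of a neighborhood of $\pi^\alpha_\gamma(y)$ for some $\gamma$ with $\beta\leq\gamma<\alpha$. So $(\star)_\alpha$ follows from the earlier stages.

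Now assume that $X_\alpha$ has its topology. Let $J$ be the set of those $\beta\leq\alpha$ for which $\pi^\alpha_\beta(x_\alpha)$ is an accumulation point of $A_\beta$. Note that $0\in J$. List $J$ as $\{\beta_n:n<\omega\}$ so that each element appears for infinitely many even $n$ and infinitely many odd $n$.

Choose a decreasing local base $\{W_n:n<\omega\}$ at $x_\alpha$, consisting of clopen sets, as follows. Let $W_0=X_\alpha$. Given $W_n$, by $(\star)_\alpha$ there is $a_n\in A_{\beta_n}\setminus\{\pi^\alpha_{\beta_n}(x_\alpha)\}$ whose fiber under $\pi^\alpha_{\beta_n}$ is contained in $W_n$. This fiber is closed and omits $x_\alpha$. Take $W_{n+1}\subset W_n$ disjoint from it and of diameter less than $2^{-n}$ in a fixed metric.

For $e\in2$, let $U_e=\bigcup\{W_n\setminus W_{n+1}:n\equiv e\pmod 2\}$. The sets $U_0$ and $U_1$ are open and partition $X_\alpha\setminus\{x_\alpha\}$, so each $U_e\cup\{x_\alpha\}$ is compact. Let $X_{\alpha+1}$ be the topological sum of these two compact sets, where the copy of $x_\alpha$ in the $e$-th summand is $x_\alpha^e$.

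To check $(\star)_{\alpha+1}$, let $\beta\leq\alpha$ and $y$ be as in its statement. If $y\notin\{x_\alpha^0,x_\alpha^1\}$, then $y$ has a local base of sets that are preimages of its neighborhoods in $X_\alpha$, and we apply $(\star)_\alpha$. If $y=x_\alpha^e$, then $\beta\in J$. Each neighborhood of $y$ contains $W_n\setminus W_{n+1}$ for all large $n$ with $n\equiv e\pmod 2$. Choosing such an $n$ with $\beta_n=\beta$, we see that it contains the fiber over $a_n$.
\end{proof}

\begin{propo}\label{tight}
The space $X$ has countable tightness.
\end{propo}
\begin{proof}
Let $A\subset X$ and $p\in\cl{A}\setminus A$. Since $X$ has weight at most $\omega_1$, there are $a_\xi\in A$, $\xi<\omega_1$, such that $p\in\cl{\{a_\xi:\xi<\omega_1\}}$. Each $X_\gamma$ with $\gamma<\omega_1$ is metrizable. So for every $\gamma<\omega_1$ there is $\gamma'<\omega_1$ such that
\begin{itemize}
\item[(i)] $\pi_{\gamma'}(a_\gamma)\neq\pi_{\gamma'}(p)$, and
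\item[(ii)] $\pi_\gamma(p)$ is in the closure of $\{\pi_\gamma(a_\xi):\xi<\gamma'\}$.
\end{itemize}
Let $f(\xi,\gamma)=\pi_\gamma(a_\xi)$. There is a limit ordinal $\beta>0$, closed under the map $\gamma\mapsto\gamma'$, such that $f$ extends $f_\beta$. Then
$$
A_\beta=\{\pi_\beta(a_\xi):\xi<\beta\}.
$$
By (i), $\pi_\beta(p)\notin A_\beta$. By (ii), and since $X_\beta$ has the inverse limit topology, $\pi_\beta(p)$ is in the closure of $A_\beta$. So $\pi_\beta(p)$ is an accumulation point of $A_\beta$. By $(\star)_{\omega_1}$, each neighborhood of $p$ contains the fiber over some $\pi_\beta(a_\xi)$ with $\xi<\beta$, and hence contains $a_\xi$. Thus $p\in\cl{\{a_\xi:\xi<\beta\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We know that $X$ is compact, countably tight and of cardinality $\aleph_{\omega_1}$. Every point of $\cantor$ is an accumulation point of $A_0$. So $(\star)_{\omega_1}$, with $\beta=0$, shows that $X$ is crowded and that each non-empty open subset of $X$ contains a fiber of $\pi_0$.

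Let $D\subset X$ be discrete. Since $X$ is crowded, $\cl{D}$ is nowhere dense. We claim that the closed set $C=\pi_0[\cl{D}]$ is nowhere dense in $\cantor$. If $U\subset\cantor$ is open and non-empty, then so is $\pi_0^{-1}[U]\setminus\cl{D}$. This set contains the fiber over some point $a$, and then $a\in U\setminus C$.

It follows that there is $j<\omega_1$ such that $r_i\notin C$ for all $i\geq j$. Every fiber of $\pi_0$ over a point of $C$ then has cardinality at most $\aleph_{j+2}$. Therefore
$$
|\cl{D}|\leq\cont\cdot\aleph_{j+2}<\aleph_{\omega_1},
$$
as required.
\end{proof}

The example depends on separable subspaces with more than $\cont$ points, which sequential spaces do not have. By Theorem \ref{attained}, a negative answer to the following question would require the singular cardinal hypothesis to fail.

\begin{ques}
Is it provable in ZFC that every compact sequential space $X$ has a discrete subset $D$ with $|\cl{D}|=|X|$?
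\end{ques}

\end{document}
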